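\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ho}{\hat{\Omega}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Front speed enhancement by flows with ergodic components: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El Smaily and Kirsch proved that $H^1_{loc}$ first integrals of an incompressible flow are constant on its ergodic components. They deduced that two ergodic cylinders carrying opposite nonzero fluxes speed up KPP fronts linearly exactly when the cylinders do not touch or the dimension is at least five. We give short proofs of these results. The first follows from the chain rule and an essential supremum along each streamline; incompressibility is not needed. For the second, one slicing inequality and one test function, a quotient of distance functions, reduce all the cases to the convergence of $\int|y|^{-2}\,dy$ at the origin of $\R^{N-2}$.
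\end{abstract}

\noindent\textbf{AMS subject classifications.} 35K57, 37A25, 46E35.

\medskip
\noindent\textbf{Keywords.} KPP fronts, large advection, first integrals, ergodic components.

\section{Introduction}

The purpose of this paper is to simplify the proofs of the main results of El Smaily and Kirsch \cite{EK}. These concern the effect of a strong incompressible flow, in dimension $N\geq3$, on the fronts of
\begin{equation}\label{pde}
u_t=\nabla\cdot(A\nabla u)+Mq\cdot\nabla u+f(x,u)\ \text{ in }\R\times\Omega,\qquad
\nu\cdot A\nabla u=0\ \text{ on }\R\times\partial\Omega .
\end{equation}
For the homogeneous equation $u_t=\Delta u+f(u)$ of Kolmogorov, Petrovsky and Piskunov \cite{KPP}, the slowest front has speed $2\sqrt{f'(0)}$. For \eqref{pde} the minimal speed depends on the amplitude $M$, and one asks whether it grows linearly in $M$.

\subsection{The periodic framework}\label{framework}

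Let $1\leq d\leq N$ and $\Lambda=L_1\Z\times\cdots\times L_d\Z\times\{0\}^{N-d}$. The domain $\Omega\subseteq\R^N$ is connected, open, of class $C^3$, invariant under $\Lambda$ and bounded in the last $N-d$ variables. We write $\ho=\Omega/\Lambda$ and
\[
C=\{x\in\Omega:\ 0<x_i<L_i\text{ for }i\leq d\}.
\]
The coefficients are $\Lambda$-periodic in $x$. The matrix $A\in C^{2,\delta}(\overline\Omega)$ is symmetric and uniformly elliptic, and we put $|\xi|_A^2=\xi\cdot A\xi$. The field $q\in C^{1,\delta}(\overline\Omega)$ satisfies
\begin{equation}\label{cq}
\nabla\cdot q=0,\qquad q\cdot\nu=0\text{ on }\partial\Omega,\qquad \int_Cq_i=0\ \text{ for }i\leq d.
\end{equation}
The reaction $f\in C^{1,\delta}(\overline\Omega\times[0,1])$ vanishes at $u=0$ and $u=1$, is nonincreasing in $u$ near $1$, and satisfies $0<f(x,u)\leq\zeta(x)u$ for $0<u<1$, where $\zeta=f_u(\cdot,0)>0$. The direction of propagation is $e=(1,0,\dots,0)$.

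\subsection{A short review of known results}

Equation \eqref{pde} has pulsating fronts in the direction $e$ whose speeds fill a half-line $[c^*(M),\infty)$. We use $c^*(M)$ only through the following formula.

\begin{atheo}[Berestycki, Hamel and Nadirashvili \cite{BHN1}]\label{A}
One has $c^*(M)=\min_{\lambda>0}k(\lambda,M)/\lambda$. Here $k=k(\lambda,M)$ is the unique number for which there is a positive periodic $\psi\in C^2(\overline\Omega)$ with
\begin{equation}\label{eig}
\nabla\cdot(A\nabla\psi)-2\lambda e\cdot A\nabla\psi+Mq\cdot\nabla\psi
+\big[\lambda^2|e|_A^2-\lambda\nabla\cdot(Ae)-\lambda Mq_1+\zeta\big]\psi=k\psi
\end{equation}
in $\Omega$ and $\nu\cdot A\nabla\psi=\lambda(\nu\cdot Ae)\psi$ on $\partial\Omega$.
\end{atheo}

Berestycki, Hamel and Nadirashvili \cite{BHN2} also bounded $c^*(M)/M$ from both sides in terms of the space of \emph{first integrals}
\[
\I=\{w\in H^1(\ho):\ q\cdot\nabla w=0\text{ a.e.}\}.
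\]
The limit was then identified by Zlato\v{s} \cite{Z} for $\Omega=\R^N$, and by El Smaily and Kirsch \cite{EK0} in the framework above. For $\theta>0$ put
\[
E_\theta(w)=\int_C\Big((\zeta-\theta q_1)w^2-|\nabla w|_A^2\Big),\qquad
\kappa(\theta)=\sup\big\{E_\theta(w):\ w\in\I,\ \|w\|_{L^2(C)}=1\big\}.
\]

\begin{atheo}[\cite{Z,EK0}]\label{B}
The limit $\ell=\lim_{M\to\infty}c^*(M)/M$ exists and equals $\inf_{\theta>0}\kappa(\theta)/\theta$, which lies in $[0,\infty)$.\footnote{The sign in front of $q_1$ is the one dictated by \eqref{eig}. Other conventions for the direction of propagation reverse it, which does not affect Theorem \ref{speed}.} In particular:
\begin{enumerate}
\item[(a)] if $\int_Cq_1w^2=0$ for every $w\in\I$, then $\ell=0$;
\item[(b)] if some $w\in\I$ satisfies $\int_Cq_1w^2<0$ and $\int_C|\nabla w|_A^2\leq\int_C\zeta w^2$, then $\ell>0$.
\end{enumerate}
\end{atheo}

Indeed, $\kappa\leq\max\zeta$ in case (a), and $\kappa(\theta)/\theta\geq-\int_Cq_1w^2/\int_Cw^2$ in case (b). This limit is also the starting point of \cite{EK}, where it is quoted in an equivalent form. So that no part of the argument rests on it as a black box, Appendix \ref{applimit} derives it from Theorem \ref{A}.

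\subsection{The question of linear speed-up}

We say that $q$ speeds up the fronts \emph{linearly} if $\ell>0$. In the plane this is decided by the unbounded periodic streamlines of $q$ \cite{EK0}. In higher dimensions a streamline can wander through a region of positive volume. The paper \cite{EK} showed that the answer then depends on whether such regions touch, and on $N$. We have found no other proof of its results in the literature. Its theorems are cited with the numbering of the arXiv version.

\section{Main results: ergodic components, tangent balls and linear speed-up}

Let $q$ be a $C^1$ vector field on a manifold $X$, and let $\Phi_t$ be its flow. Null sets and local Sobolev spaces on $X$ are defined in charts.

\begin{defin}[\cite{EK}]
A set $V\subseteq X$ is \emph{stable} if every trajectory starting in $V$ exists for all $t\in\R$ and remains in $V$. A measurable stable set $V$ of positive measure is an \emph{ergodic component} if each of its measurable stable subsets is null or has null complement in $V$.
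\end{defin}

\begin{thm}\label{main}
If $w\in W^{1,1}_{loc}(X)$ and $q\cdot\nabla w=0$ a.e., then $w$ is a.e.\ constant on every ergodic component of $q$.
\end{thm}

Theorem 1 of \cite{EK} is the case in which $q$ is divergence free and $w\in H^1_{loc}$.

\subsection{Sobolev functions across a point of tangency}

Take a family of pairwise disjoint open balls of equal radius in $\R^n$, $n\geq2$. Split it into two nonempty subfamilies, with unions $B_1$ and $B_2$. We call the points of $\overline{B_1}\cap\overline{B_2}$ \emph{contact points}, and we put $d_i=\dist(\cdot,B_i)$.

\begin{thm}\label{balls}\leavevmode
\begin{enumerate}
\item Let $n\leq3$. Suppose that, in a neighborhood of a contact point, $w$ is of class $H^1$ and equals $a$ a.e.\ on $B_1$ and $b$ a.e.\ on $B_2$. Then $a=b$.
\item If $n\geq4$, or if there are no contact points, then
\[
v=\frac{d_1}{d_1+d_2}
\]
belongs to $H^1_{loc}(\R^n)$. It equals $0$ on $B_1$ and $1$ on $B_2$.
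\end{enumerate}
\end{thm}

For two tangent unit balls this is Theorem 2 of \cite{EK}: the function $a+(b-a)v$ takes any two prescribed values on them.

\subsection{The KPP speed in a flow with two ergodic cylinders}

We return to the framework of Subsection \ref{framework}, with $N\geq3$. Let $D_1,D_2\subset\R^{N-1}$ be disjoint open balls of equal radius with $(0,L_1)\times(D_1\cup D_2)\subseteq C$. Let $B_i$ be the union of the periodic copies of $D_i$, and put
\[
V_i=\R\times B_i,\qquad h=\dist(V_1,V_2),\qquad F=\int_{C\cap V_1}q_1 .
\]

\begin{thm}\label{speed}
Assume that $q=0$ outside $V_1\cup V_2$, and that $V_1/\Lambda$ and $V_2/\Lambda$ are ergodic components of $q$ on $\ho$. If $F\neq0$, then
\[
0<\lim_{M\to\infty}\frac{c^*(M)}{M}<\infty\quad\Longleftrightarrow\quad h>0\ \text{ or }\ N\geq5 .
\]
In all other cases, including $F=0$, the limit is $0$.
\end{thm}

This covers Theorem 3 of \cite{EK} ($N=3$), the remark following its proof ($N=4$), and Theorem 4 of \cite{EK} ($N\geq5$). There $\Omega$ is $\R^N$ or a straight cylinder, and the field on $V_2$ is a reversed copy of the field on $V_1$.

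\begin{rem}\label{hyp}
We have made three points explicit. First, $F\neq0$ is used in the proofs in \cite{EK}, although it is not listed in the statements; Theorem \ref{speed} shows that it is necessary. Second, $h$ also records contacts across the boundary of the cell. Third, ergodicity is required only modulo the periods. This is weaker than ergodicity of the infinite cylinders $\R\times D_i$, so both readings of \cite{EK} are covered. The stronger reading in fact forces $F=0$ (Appendix \ref{appflux}).
\end{rem}

\subsection{A comparison with the earlier proofs}

In \cite{EK}, Theorem \ref{main} goes through a lemma on transported level sets, proved by an $L^1$ estimate, Liouville's theorem and a density argument. The level sets obtained are stable only up to null sets. We need none of these steps: the chain rule in the variables $(t,x)$ shows that $w$ is constant on almost every streamline, and the essential supremum along the streamline is exactly invariant. The ingredients are classical. Absolute continuity of Sobolev functions along almost every curve goes back to Fuglede \cite{F}; see Mariconda and Treu \cite{MT} for trajectories of vector fields. Correcting an almost invariant function along orbits is a standard device of ergodic theory.

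In part 1 of Theorem \ref{balls} we keep the idea of \cite{EK}, which is to apply the Cauchy--Schwarz inequality across the gap. We apply it to $w$ itself. This removes the mollification, the shrunken balls and the separate asymptotic computations for $n=2$ and $n=3$. The threshold between $n=3$ and $n=4$ is familiar from the theory of nearly touching conductors \cite{K,BLY}.

For part 2, \cite{EK} interpolates linearly across the gap, and the interpolant must then be extended. We use instead the quotient from the usual proof of Urysohn's lemma in metric spaces. It is globally defined, it inherits periodicity, and it serves for both $h>0$ and $h=0$. One argument therefore gives Theorem \ref{speed} in every dimension.

\section{Proofs}

We use two textbook facts \cite[\S\S2.1--2.2]{Zi}, for $1\leq p<\infty$.
\begin{enumerate}
\item[(S1)] Composition with a $C^1$ diffeomorphism preserves $W^{1,p}_{loc}$, and the chain rule holds.
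\item[(S2)] A function in $L^p_{loc}$ is in $W^{1,p}_{loc}$ if and only if it has a representative which is locally absolutely continuous on almost every line parallel to a coordinate axis and whose partial derivatives are in $L^p_{loc}$. These are then its weak derivatives.
\end{enumerate}

\subsubsection*{Proof of Theorem \ref{main}}

Let $V$ be an ergodic component, and take $w$ Borel. The domain of the flow is an open subset of $\R\times X$ containing $\R\times V$. On it, $(t,x)\mapsto(t,\Phi_t(x))$ is a $C^1$ diffeomorphism onto an open set. By (S1), the function $(t,x)\mapsto w(\Phi_t(x))$ is in $W^{1,1}_{loc}$, and its $t$-derivative is $(q\cdot\nabla w)(\Phi_t(x))=0$. By (S2), it is essentially constant in $t$ for a.e.\ $x\in V$. Thus
\begin{equation}\label{g}
w(\Phi_t(x))=g(x):=\esssup_{s\in\R}w(\Phi_s(x))\qquad\text{for a.e. }(t,x)\in\R\times V.
\end{equation}
The function $g:V\to[-\infty,\infty]$ is measurable by Tonelli's theorem, and $g\circ\Phi_t=g$ \emph{everywhere} on $V$. Each set $\{g>c\}$ is therefore stable, hence null or of null complement in $V$. So $g$ equals a constant $a$ a.e.

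By \eqref{g} and Fubini's theorem, there is a $t$ such that $w\circ\Phi_t=a$ a.e.\ on $V$. Since $\Phi_t$ maps $V$ onto $V$ and preserves null sets, $w=a$ a.e.\ on $V$.\hfill$\Box$

\subsubsection*{Proof of Theorem \ref{balls}}

The family of balls is locally finite, and each contact point lies on the boundary of exactly two of them. After a similarity, a given contact point is the origin, and these two balls are the unit balls centered at $(0,1)\in B_1$ and $(0,-1)\in B_2$, in coordinates $(y,z)\in\R^{n-1}\times\R$. Let $Q=\{|y|<r,\ |z|<r\}$, with $r<1$ small. In $Q$,
\begin{equation}\label{gap}
z>|y|^2\ \Longrightarrow\ (y,z)\in B_1,\qquad\quad z<-|y|^2\ \Longrightarrow\ (y,z)\in B_2,
\end{equation}
because $|z|>|y|^2$ gives $|y|^2+z^2<2|z|$. Both parts are governed by
\[
J=\int_{\{y\in\R^{n-1}:\,|y|<r\}}\frac{dy}{|y|^2},\qquad\text{which is finite if and only if }n\geq4.
\]

\medskip
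1. By (S2), \eqref{gap} and the Cauchy--Schwarz inequality, for a.e.\ $y$ with $|y|<r$,
\[
(a-b)^2=\Big(\int_{-|y|^2}^{|y|^2}\partial_zw\,dz\Big)^2\leq2|y|^2\int_{-r}^{r}|\partial_zw|^2\,dz .
\]
Divide by $|y|^2$ and integrate in $y$. If $a\neq b$, we get $J\leq2(a-b)^{-2}\int_Q|\nabla w|^2<\infty$, so $n\geq4$.

\medskip
2. Clearly $0\leq v\leq1$, $v=0$ on $B_1$ and $v=1$ on $B_2$. Away from the contact points $v$ is locally Lipschitz, with $|\nabla v|\leq1/(d_1+d_2)$ a.e. If there are no contact points we are done, so let $n\geq4$. The contact points are isolated, and almost every line parallel to an axis misses them. By (S2), it suffices to prove $\int_Q|\nabla v|^2<\infty$.

On $B_1\cup B_2$ we have $\nabla v=0$. On the rest of $Q$ we have $|z|\leq|y|^2$ by \eqref{gap}, and the triangle inequality gives
\[
d_1+d_2=|(y,1-z)|+|(y,1+z)|-2\ \geq\ 2\sqrt{1+|y|^2}-2\ \geq\ \tfrac12|y|^2 .
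\]
Hence $\int_Q|\nabla v|^2\leq\int_{|y|<r}2|y|^2\cdot4|y|^{-4}\,dy=8J<\infty$.\hfill$\Box$

\subsubsection*{Proof of Theorem \ref{speed}}

Since $\int_Cq_1=0$ and $q=0$ outside $V_1\cup V_2$, any $w$ equal to $a$ a.e.\ on $V_1$ and to $b$ a.e.\ on $V_2$ satisfies
\begin{equation}\label{flux}
\int_Cq_1w^2=(a^2-b^2)F .
\end{equation}

\emph{Suppose that $F=0$, or that $h=0$ and $N\leq4$.} By Theorem \ref{main} on $\ho$, every $w\in\I$ takes constant values $a$ on $V_1$ and $b$ on $V_2$. If $h=0$, periodicity gives a contact point $p$ of $B_1$ and $B_2$. The line $\R\times\{p\}$ lies in $\Omega$, since a $C^3$ domain cannot contain two cylinders tangent from opposite sides at a boundary point. For a.e.\ $x_1$ near $0$, the slice $w(x_1,\cdot)$ is $H^1$ near $p$ and equals $a$ on $B_1$ and $b$ on $B_2$. If $N\leq4$, part 1 of Theorem \ref{balls}, with $n=N-1$, gives $a=b$. In both cases \eqref{flux} vanishes for all $w\in\I$, so $\ell=0$ by Theorem \ref{B}(a).

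\emph{Suppose that $F\neq0$, and that $h>0$ or $N\geq5$.} Take $v$ from part 2 of Theorem \ref{balls}, with $n=N-1$, and put $w(x)=1+\varepsilon v(x_2,\dots,x_N)$. This function is periodic and in $H^1_{loc}(\R^N)$. It lies in $\I$, because $\nabla w=0$ on $V_1\cup V_2$ and $q=0$ elsewhere. For small $\varepsilon$ with the sign of $F$,
\[
\int_Cq_1w^2=-\varepsilon(2+\varepsilon)F<0,\qquad
\int_C|\nabla w|_A^2=O(\varepsilon^2)\leq\int_C\zeta w^2 .
\]
So $0<\ell<\infty$ by Theorem \ref{B}(b).\hfill$\Box$

\appendix
\section{The large-drift limit from the eigenvalue formula}\label{applimit}

We prove Theorem \ref{B}. The argument is a shortened form of that of \cite[Lemma 3.1]{Z}; see also \cite{BHN2,EK0}. Both bounds come from one identity.

Let $\lambda=\theta/M$, and let $(k,\psi)$ solve \eqref{eig} with $\|\psi\|_{L^2(C)}=1$. The periodic field $P=\nabla\ln\psi-\lambda e$ satisfies $\nu\cdot AP=0$ on $\partial\Omega$, and \eqref{eig} divided by $\psi$ reads
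\[
k=\nabla\cdot(AP)+|P|_A^2+Mq\cdot\nabla\ln\psi+\zeta-\theta q_1 .
\]
Multiply by $w^2$, where $w\in H^1(\ho)$ and $\|w\|_{L^2(C)}=1$, and integrate by parts:
\[
k=E_\theta(w)+\int_C|\nabla w-wP|_A^2+M\int_Cw^2\,q\cdot\nabla\ln\psi .
\]
By \eqref{cq}, the last integral vanishes when $w\in\I$ and when $w=\psi$. These two choices give
\begin{equation}\label{two}
k\geq\kappa(\theta)\qquad\text{and}\qquad k=E_\theta(\psi)+\frac{\theta^2}{M^2}\int_C|e|_A^2\,\psi^2 .
\end{equation}
Constants belong to $\I$, so $\kappa(\theta)>0$. By Theorem \ref{A} and the first relation, $c^*(M)/M\geq\inf_\theta\kappa(\theta)/\theta\geq0$ for every $M>0$.

Now fix $\theta$, and let $M\to\infty$ along a sequence realizing $\limsup c^*(M)/M$. Since $k>0$, the second relation shows that $k$ and $\|\psi\|_{H^1(\ho)}$ stay bounded. Along a subsequence, $\psi\to w$ weakly in $H^1(\ho)$ and strongly in $L^2(\ho)$. Dividing \eqref{eig} by $M$ and passing to the limit in distributions gives $q\cdot\nabla w=0$. Thus $w\in\I$ and $\|w\|_{L^2(C)}=1$. By \eqref{two} and weak lower semicontinuity of the Dirichlet integral, $\limsup k\leq E_\theta(w)\leq\kappa(\theta)$. Since $c^*(M)/M\leq k/\theta$, we obtain $\limsup c^*(M)/M\leq\kappa(\theta)/\theta<\infty$ for every $\theta>0$.\hfill$\Box$

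\section{An infinite ergodic cylinder carries no flux}\label{appflux}

This appendix justifies the last sentence of Remark \ref{hyp} and is not used elsewhere. Suppose that $\R\times D_1$ is an ergodic component of $q$ on $\Omega$ and that $F\neq0$. The flow on $V_1/\Lambda$ is then ergodic, and it preserves the finite Lebesgue measure. By Birkhoff's theorem,
\[
\frac{\Phi_t(x)\cdot e}{t}\longrightarrow\frac{F}{|C\cap V_1|}\neq0\qquad\text{as }t\to\pm\infty
\]
on a stable subset of $\R\times D_1$ with null complement. Each trajectory in this subset meets the hyperplane $\{x_1=0\}$ for a last time. The point where it does so is a measurable function of $x$ which is constant on trajectories. By ergodicity it is a.e.\ constant, so a single trajectory has positive measure. This is impossible for a $C^1$ curve in $\R^N$.\hfill$\Box$

\end{document}
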